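\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts, bbm, enumerate, hyperref}

\renewcommand{\proofname}{\bf Proof}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ZZ{\mathcal{Z}}
\def\FF{\mathcal{F}}
\def\TT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\I{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\todistr}{\overset{d}{\underset{n\to\infty}\longrightarrow}}

\begin{document}

\title[Local limit theorems for stationary martingales]{Local limit theorems in total variation for stationary martingales, and level-crossings}
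\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a martingale in $\R^d$ with stationary ergodic increments of finite non-degenerate covariance. We prove that the law of $S_n$, observed on any scale that tends to infinity, however slowly, approaches the normal law in total variation. If $S$ takes values in $\Z^d$, then the local limit theorem in total variation holds if and only if the characteristic function of $S_n$ tends to zero at every point outside $2\pi\Z^d$. The same criterion holds for densities, and for sums that differ from a martingale by a coboundary. We assume no mixing, ellipticity, higher moments or spectral gap.

The proof combines a weak type inequality for the discrete heat equation with a description of the tail $\sigma$-algebra of the process started under the Haar measure. As an application, we find the asymptotics of entrance probabilities and overshoots at a fixed time. We also prove a limit theorem for the number of level-crossings of a stationary martingale.
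\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction and description of the main results}
Consider the sums $S_n=X_1+\ldots+X_n$ of a stationary ergodic sequence of martingale differences in $\R^d$, with a finite invertible covariance matrix $\Sigma$. Write $\gamma_t$ both for the centred normal law with covariance $t\Sigma$ and for its density. By the theorem of Billingsley~\cite{Billingsley} and Ibragimov~\cite{Ibragimov}, the law of $S_n/\sqrt n$ converges weakly to $\gamma_1$.

This gives no information on scales smaller than $\sqrt n$, which is where returns, level-crossings and overshoots take place. For independent increments such information comes from the local limit theorems of Gnedenko, Prokhorov and Stone; see~\cite[Chapter~4]{IL} and~\cite{Stone}. For martingales the pointwise local limit theorem is false. El Machkouri and Voln\'y~\cite{EV} gave counterexamples with bounded, stationary and strongly mixing increments.

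Our starting point is the work of Mijatovi\'c and Vysotsky~\cite{MV}. They studied level-crossings of a random walk by starting it under the Haar measure and applying infinite ergodic theory. This gave local results without the smoothness assumptions required by Fourier methods. It is natural to ask how much of the local theory follows from stationarity and the martingale property alone, once independence is dropped as well. We show that the entire local limit theorem does, if the error is measured in total variation.

Our first result (Theorem~\ref{thm: scale} and Corollary~\ref{cor: cubes}) needs no further assumptions. Let $\mathcal C_n$ be the partition of $\R^d$ into the cubes $R_n(z+[0,1)^d)$, $z\in\Z^d$. If $R_n\to\infty$, {\it however slowly}, then
\begin{equation} \label{eq: cubes}
\lim_{n\to\infty}\sum_{Q\in\mathcal C_n}\big|\P(S_n\in Q)-\gamma_n(Q)\big|=0.
\end{equation}
The central limit theorem corresponds to $R_n$ of order $\sqrt n$. Bounded $R_n$ cannot be allowed, since $S$ may be supported on a lattice.

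Our main result (Theorem~\ref{thm: LLT}) describes what happens on bounded scales. If $S$ takes values in $\Z^d$, it reads
\begin{equation} \label{eq: main}
\sum_{x\in\Z^d}\big|\P(S_n=x)-\gamma_n(x)\big|\to0
\quad\Longleftrightarrow\quad
\E e^{it\cdot S_n}\to0\ \text{ for every } t\notin2\pi\Z^d.
\end{equation}
The condition on the right is obviously necessary. No rate and no uniformity in $t$ are required. In the non-lattice case, the same condition for $t\ne0$ characterizes convergence in total variation after smoothing by an arbitrary density. No smoothing is needed if the increments have conditional densities.

Conditionally on the past, the normal density has to be multiplied by a prefactor. We show that such a prefactor always exists and describe it in terms of a tail $\sigma$-algebra (Theorem~\ref{thm: conditional}). All these results also hold when $S$ differs from a martingale by a coboundary. Therefore they apply to the stationary sequences covered by Gordin's method~\cite{Gordin}, provided that the limit covariance is invertible.

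The proof of~\eqref{eq: cubes} goes as follows. The increments of $S$ over long blocks are conditionally almost normal. Lindeberg's replacement scheme writes the error of the normal approximation as a sum in which the block at distance $k$ from the end contributes at most $\eps/k$. Here $\eps$ is small but fixed, so this bound gives $\eps\log n$. We avoid the logarithm by recognizing the sum as a parabolic singular integral, which is of weak type $(1,1)$. A weak type bound is enough, because the error is a difference of two probability densities. This proves the claim for most times $n$, and stationarity extends it to all of them.

\subsection{Motivation and related questions}
We have three motivations. The first is the theory of entrance chains in~\cite{MV}. The authors show, under recurrence-type assumptions, that the positions at which a random walk enters a set $A$ form a Markov chain with the invariant measure
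\begin{equation} \label{eq: entr}
\lambda_A^{entr}(dy)=\P(X_1\in y-A^c)\,\lambda(dy),\qquad y\in A,
\end{equation}
where $\lambda$ is the Haar measure. For martingales there is no such chain. Nevertheless, the same measure governs the entrances at a large fixed time (Corollary~\ref{cor: entrance}). The limit theorem of~\cite{MV} for the number of level-crossings, deduced there from a result of Perkins~\cite{Perkins}, also has a version for all stationary ergodic martingales (Theorem~\ref{thm: crossings}).

The second is the gap between central and local limit theorems for dependent variables. The former follow from martingale approximation under very weak assumptions. The latter are usually proved using a spectral gap for twisted transfer operators, as in Guivarc'h and Hardy~\cite{GH} and Aaronson and Denker~\cite{AD}, or uniform ellipticity, as in Dolgopyat and Sarig~\cite{DS}. These methods give pointwise asymptotics, which are not available in our generality. In total variation, we show that martingale approximation and the usual aperiodicity condition suffice for exact systems (Proposition~\ref{prop: aperiodic} and Remark~\ref{rem: maps}). We know of no earlier local limit theorem that covers general stationary martingales.

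The third is random walks in random environments, where local limit theorems contain a prefactor. See Berger, Cohen and Rosenthal~\cite{BCR} for ballistic walks, and Deuschel and Guo~\cite{DG} for uniformly elliptic balanced walks. Theorem~\ref{thm: conditional} shows that this form of the asymptotics is common to all stationary martingales. We do not identify our prefactor in particular models. Note that without stationarity, even uniformly elliptic martingales can have very irregular laws at a fixed time; see Fabes and Kenig~\cite{FK} and Gurel-Gurevich, Peres and Zeitouni~\cite{GPZ}.

Several ideas below are borrowed. The use of positivity to upgrade a weak type estimate to an estimate in $L^1$ comes from geometric measure theory, namely from Allard's strong constancy lemma~\cite{Allard} and the work of De Philippis and Rindler~\cite{DPR}. Identity~\eqref{eq: Lin} is due to Lin~\cite{Lin}. The action of translations on the tail $\sigma$-algebra is a version of the Mackey action. The polynomial test function in the proof of Proposition~\ref{prop: observables} is a device from additive combinatorics; cf.\ Gowers~\cite{Gowers}.

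\subsection{Structure of the paper}
Section~\ref{sec: scale} contains an inequality for sequences of distributions and the proof of~\eqref{eq: cubes}. In Section~\ref{sec: Haar} we start the process under the Haar measure and prove the local limit theorems. Section~\ref{sec: crossings} concerns entrances and level-crossings. The weak type inequality is proved in the Appendix.

\section{Normal approximation on a large fixed scale} \label{sec: scale}

\subsection{Basic notation}
Let $\theta$ be an invertible ergodic measure preserving transformation of a standard probability space $(\Omega,\FF,\P)$. Let $\FF_0\subset\FF$ be a $\sigma$-algebra with $\FF_0\subset\theta^{-1}\FF_0$, and put $\FF_k:=\theta^{-k}\FF_0$ for $k\in\Z$. Given an $\FF_1$-measurable random vector $X_1$ in $\R^d$, put $X_k:=X_1\circ\theta^{k-1}$, $S_0:=0$ and $S_n:=X_1+\ldots+X_n$. Every stationary ergodic sequence can be realized in this way.

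{\it We assume throughout the paper} that
\begin{equation} \label{eq: M}
X_1=D_1+\xi\circ\theta-\xi,
\end{equation}
where $\xi$ is an arbitrary random vector, and $D_1$ is an $\FF_1$-measurable square integrable vector such that $\E[D_1|\FF_0]=0$ and $\Sigma:=\E D_1D_1^\top$ is invertible. The martingale case is $\xi=0$. If $X_1\in L^2$ and $\sum_{n\ge1}\|\E[X_n|\FF_0]\|_2<\infty$, then $\xi=-\sum_{n\ge1}\E[X_n|\FF_0]$ gives a decomposition of the form~\eqref{eq: M}, and only the invertibility of $\Sigma$ has to be assumed.

Denote by $\nu_n$ the conditional law of $S_n$ given $\FF_0$. We write $\|\cdot\|$ for the total variation norm of a signed measure and for the $L^1$-norm of a density. Constants $C$ depend only on $d$. We will use the elementary facts
\begin{equation} \label{eq: Gauss}
\|\gamma_s-\gamma_{s+t}\|\le C\sqrt{t/s},\qquad \lim_{s\to\infty}\|\gamma_s(\cdot+y)-\gamma_s\|=0,\quad y\in\R^d.
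\end{equation}

\subsection{An inequality for sequences of distributions}
In this subsection $\Sigma$ is the identity matrix. For probability measures $\mu$ and $\mu'$ on $\R^d$, consider the following version of Zolotarev's metric of order two:
\[
\zeta(\mu,\mu'):=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\mu'\Big|: f\in C_c^\infty(\R^d),\ \max_{a,b}\|\partial_a\partial_bf\|_\infty\le1\Big\}.
\]
Put $\psi(\eps):=\eps\log(e/\eps)$ for $0<\eps\le1$, $\psi(0):=0$, and $\psi(\eps):=1$ for $\eps>1$. This function is concave and non-decreasing.

\begin{proposition} \label{prop: key}
Let $\mu_0=\delta_0$, and let $\mu_1,\ldots,\mu_n$ be any probability measures on $\R^d$. Then
\[
\frac1n\sum_{k=1}^n\|\mu_k*\gamma_1-\gamma_{k+1}\|\le C\psi(\eps),\qquad\text{where }\ \eps:=\frac1n\sum_{j=1}^n\zeta(\mu_j,\mu_{j-1}*\gamma_1).
\]
\end{proposition}

The point is that the bound does not grow with $n$.

\begin{proof}
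We may assume that $0<\eps<1$. Embed $C_c^\infty(\R^d)$ into $C_0(\R^d;\R^{d\times d})$ by taking the Hessian. By the Hahn--Banach and Riesz theorems, there are finite signed measures $\rho_j^{ab}$ such that, in the sense of distributions,
\[
\mu_j-\mu_{j-1}*\gamma_1=\sum_{a,b}\partial_a\partial_b\rho_j^{ab},\qquad\text{and}\qquad \sum_{a,b}\|\rho_j^{ab}\|\le\zeta(\mu_j,\mu_{j-1}*\gamma_1).
\]

On $\{1,\ldots,n\}\times\R^d$, define $\Gamma(k,\cdot):=\gamma_{k+1}$ and $u(k,\cdot):=\mu_k*\gamma_1-\gamma_{k+1}$. Telescoping gives
\[
u(k,\cdot)=\sum_{j=1}^k(\mu_j-\mu_{j-1}*\gamma_1)*\gamma_{k-j+1}
=\sum_{a,b}\sum_{j=1}^k\big(\partial_a\partial_b\gamma_{k-j+1/2}\big)*\big(\rho_j^{ab}*\gamma_{1/2}\big).
\]
For each pair $(a,b)$, the inner sum is the operator of Lemma~\ref{lem: CZ} applied to the function $(j,x)\mapsto\rho_j^{ab}*\gamma_{1/2}(x)$. The $L^1$-norms of these functions add up to at most $\eps n$. Writing $|\cdot|$ for the product of the counting and Lebesgue measures, we get
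\begin{equation} \label{eq: weak}
|\{|u|>\alpha\}|\le C\eps n/\alpha,\qquad\alpha>0.
\end{equation}

We now use positivity. Since $u\ge-\Gamma$ and each $u(k,\cdot)$ has zero integral,
\begin{equation} \label{eq: layer}
\int|u|=2\int u^-\le2\int\min(\Gamma,|u|)\le2\int_0^\infty\min\big(|\{\Gamma>\alpha\}|,\,|\{|u|>\alpha\}|\big)\,d\alpha.
\end{equation}
Put $\alpha_0:=n^{-d/2}$. The integral of $\gamma_t^p$ is proportional to $t^{-d(p-1)/2}$. Hence for $p=1/2$ and for $p=1+1/d$,
\[
|\{\Gamma>\alpha\}|\le\alpha^{-p}\int\Gamma^p\le Cn\,\alpha_0^{p-1}\alpha^{-p}.
\]
In~\eqref{eq: layer}, use this bound with $p=1/2$ for $\alpha<\eps^2\alpha_0$, and with $p=1+1/d$ for $\alpha>\eps^{-d}\alpha_0$. Each of these ranges contributes at most $C\eps n$. By~\eqref{eq: weak}, the remaining range contributes at most $C\eps n\log(1/\eps)$.
\end{proof}

\subsection{The approximation theorem}

\begin{theorem} \label{thm: scale}
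For $m\in\N$, put
\[
\beta_m:=\limsup_{n\to\infty}\E\|\nu_n*\gamma_m-\gamma_n\|.
\]
Then $\beta_m\to0$ as $m\to\infty$.
\end{theorem}

\begin{cor} \label{cor: cubes}
Relation~\eqref{eq: cubes} holds for every sequence $R_n\to\infty$.
\end{cor}

We need two auxiliary results. The first is a form of the conditional central limit theorem.

\begin{lemma} \label{lem: CLT}
Let $\xi=0$, let $\Sigma$ be the identity, and let $\nu_n'$ be the conditional law of $S_n/\sqrt n$ given $\FF_0$. Then $\nu_n'\to\gamma_1$ weakly a.s., and $\eps_n:=\E\,\zeta(\nu_n',\gamma_1)\to0$.
\end{lemma}

\begin{proof}
The first claim is the quenched central limit theorem for stationary ergodic martingales; see~\cite{DL}. Indeed, by Birkhoff's theorem the averaged conditional covariances converge a.s.\ to $\Sigma$, and the conditional Lindeberg condition holds a.s. So~\cite[Corollary~3.1]{HH} applies under almost every conditional probability given $\FF_0$.

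The second moment of $\nu_n'$ equals $\E[n^{-1}\sum_{k\le n}|X_k|^2\,|\FF_0]$, which tends to $d$ in $L^1$. Therefore the quadratic Wasserstein distance $w_n$ between $\nu_n'$ and $\gamma_1$ tends to zero in probability, and the variables $w_n^2$ are uniformly integrable. Thus $\E w_n^2\to0$.

Let $(Y,Z)$ be an optimal coupling of $\nu_n'$ and $\gamma_1$. Both vectors are centred, so for $f$ as in the definition of $\zeta$,
\begin{align*}
|\E f(Y)-\E f(Z)|&=\Big|\E\int_0^1\big(\nabla f(Z+s(Y-Z))-\nabla f(0)\big)\cdot(Y-Z)\,ds\Big|\\
&\le d\,\E\big[(|Z|+|Y-Z|)\,|Y-Z|\big],
\end{align*}
where the expectations are over the coupling. Hence $\zeta(\nu_n',\gamma_1)\le C(w_n+w_n^2)$.
\end{proof}

\begin{lemma} \label{lem: monotone}
For any finite signed measure $\kappa$ on $\R^d$, the sequence $\Delta_n(\kappa):=\E\|\nu_n*\kappa\|$ is non-increasing.
\end{lemma}

\begin{proof}
Since $X_1$ is $\FF_1$-measurable, the conditional law of $S_{n+1}$ given $\FF_1$ is $\delta_{X_1}*(\nu_n\circ\theta)$. Hence $\nu_{n+1}*\kappa=\E[\delta_{X_1}*(\nu_n\circ\theta)*\kappa\,|\FF_0]$. The norm is convex and translation invariant, and $\theta$ preserves $\P$.
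\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: scale}}]
By a linear change of coordinates we may assume that $\Sigma$ is the identity. Suppose first that $\xi=0$.

Fix $m$, and let $\mu_j$ be the conditional law of $S_{jm}/\sqrt m$ given $\FF_0$. Given $\FF_{(j-1)m}$, the vector $S_{jm}/\sqrt m$ is a translate of a vector with law $\nu_m'\circ\theta^{(j-1)m}$. The class of test functions in $\zeta$ is translation invariant, so
\[
\zeta(\mu_j,\mu_{j-1}*\gamma_1)\le\E\big[\zeta(\nu_m',\gamma_1)\circ\theta^{(j-1)m}\,\big|\FF_0\big].
\]
The right-hand side has mean $\eps_m$. Apply Proposition~\ref{prop: key} for almost every $\omega$ and use the concavity of $\psi$. After rescaling, this gives
\begin{equation} \label{eq: average}
\frac1J\sum_{k=1}^J\E\|\nu_{km}*\gamma_m-\gamma_{(k+1)m}\|\le C\psi(\eps_m),\qquad J\in\N.
\end{equation}

Next we remove the averaging. Fix $\eta\in(0,1)$, take $n\ge m$, and put $J:=\lfloor n/m\rfloor$ and $\kappa:=\gamma_m-\gamma_{m+\eta n}$. For $k\le J$, Lemma~\ref{lem: monotone} and~\eqref{eq: Gauss} give
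\[
\Delta_n(\kappa)\le\Delta_{km}(\kappa)\le2\,\E\|\nu_{km}*\gamma_m-\gamma_{(k+1)m}\|+C\sqrt{\eta n/(km)}.
\]
Averaging over $k\le J$ and using~\eqref{eq: average}, we obtain
\[
\E\|\nu_n*\gamma_m-\nu_n*\gamma_{m+\eta n}\|\le C\psi(\eps_m)+C\sqrt\eta.
\]
By Lemma~\ref{lem: CLT}, almost surely the density of $\nu_n'*\gamma_{\eta+m/n}$ converges pointwise to $\gamma_{1+\eta}$. By Scheff\'e's lemma and bounded convergence,
\[
\E\|\nu_n*\gamma_{m+\eta n}-\gamma_{(1+\eta)n}\|\to0.
\]
Also $\|\gamma_{(1+\eta)n}-\gamma_n\|\le C\sqrt\eta$. Letting $n\to\infty$ and then $\eta\to0$, we get $\beta_m\le C\psi(\eps_m)$, which tends to zero by Lemma~\ref{lem: CLT}.

For general $\xi$ we have $S_n=M_n+\xi\circ\theta^n-\xi$, where $M$ is the martingale generated by $D_1$. Replacing $S_n$ by $M_n$ changes $\E\|\nu_n*\gamma_m-\gamma_n\|$ by at most
\[
\E\|\gamma_m(\cdot-\xi\circ\theta^n+\xi)-\gamma_m\|\le2\,\E\|\gamma_m(\cdot+\xi)-\gamma_m\|.
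\]
This bound does not depend on $n$, and it tends to zero as $m\to\infty$ by~\eqref{eq: Gauss}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor: cubes}}]
Put $r_n:=\min(R_n,n)^{1/4}$, and let $E_n$ be the set of points within distance $r_n$ of the faces of the cubes. Then $\gamma_n(E_n)=O(r_n/R_n+r_n/\sqrt n)\to0$.

Let $Z$ have law $\gamma_m$ and be independent of $S$. The points $S_n$ and $S_n+Z$ can lie in different cubes only if $|Z|>r_n$ or $S_n+Z\in E_n$. The upper limit of the probability of this event is at most $\beta_m$. So the upper limit of the sum in~\eqref{eq: cubes} is at most $3\beta_m$, for every $m$.
\end{proof}

\section{Local limit theorems via the process started under the Haar measure} \label{sec: Haar}

\subsection{Setup and notation}
From now on $X_1$ takes values in $\ZZ:=\Z^{d_0}\times\R^{d-d_0}$, where $0\le d_0\le d$. We do not require $\ZZ$ to be the smallest such group. Let $\lambda$ be the product of the counting and Lebesgue measures on $\ZZ$. A {\it character} is a continuous homomorphism $\chi$ from $\ZZ$ to the unit circle.

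Let $g_r$ be the $\lambda$-density of the image of $\gamma_r$ under rounding the first $d_0$ coordinates to the nearest integer. It is an even positive probability density, and
\begin{equation} \label{eq: g}
\lim_{r\to\infty}\|g_r-\gamma_r\|_{L^1(\lambda)}=0,\qquad \lim_{r\to\infty}\|g_r(\cdot+y)-g_r\|_{L^1(\lambda)}=0,\quad y\in\ZZ.
\end{equation}
The second relation implies that $\hat g_r(\chi):=\int\chi g_r\,d\lambda\to0$ for every $\chi\ne1$.

As in~\cite{MV}, we let the starting point have the infinite ``distribution'' $\lambda$. Put $\P_\lambda:=\P\otimes\lambda$ on $\Omega\times\ZZ$, and define
\[
T(\omega,x):=(\theta\omega,x+X_1(\omega)),\qquad \tau_y(\omega,x):=(\omega,x+y),\quad y\in\ZZ.
\]
These transformations are invertible, commute, and preserve $\P_\lambda$. Functions on $\ZZ$ will also be regarded as functions on $\Omega\times\ZZ$, and $\|\cdot\|_1$ is the norm of $L^1(\P_\lambda)$.

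Put $\cA_0:=\FF_0\otimes\mathcal B(\ZZ)$ and $\cA_{-n}:=T^n\cA_0$. These $\sigma$-algebras decrease in $n$, since $X_0$ is $\FF_0$-measurable. Their intersection $\TT$, taken modulo $\P_\lambda$-null sets, is the {\it tail $\sigma$-algebra}. It is invariant under $T$ and under every $\tau_y$.

For $\Phi\in L^1(\P_\lambda)$, define
\[
\Phi_n(\cdot,x):=\E\big[\Phi(\theta^n\omega,x+S_n)\,\big|\FF_0\big].
\]
This is the conditional expectation of $\Phi\circ T^n$ given $\cA_0$. So $\|\Phi_n\|_1$ is the total variation of the restriction of the signed measure $\Phi\P_\lambda$ to $\cA_{-n}$. The reverse martingale theorem, applied under the equivalent probability $g_1\P_\lambda$, gives
\begin{equation} \label{eq: Lin}
\lim_{n\to\infty}\|\Phi_n\|_1=\big\|(\Phi\P_\lambda)|_\TT\big\|.
\end{equation}

We have $(g_r)_n(\cdot,x)=(\nu_n*g_r)(-x)$. Moreover, $\nu_n*g_r$ is the image of $\nu_n*\gamma_r$ under rounding. Since taking images does not increase total variation,
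\begin{equation} \label{eq: transfer}
\limsup_{n\to\infty}\|(g_r)_n-g_n\|_1\le\beta_r,\qquad r\in\N.
\end{equation}

\subsection{The conditional local limit theorem}
Although $\P_\lambda$ is infinite, Theorem~\ref{thm: scale} yields an invariant {\it probability} on the tail.

\begin{lemma} \label{lem: Q}
As $r\to\infty$ through $\N$, the measures $(g_r\P_\lambda)|_\TT$ converge in total variation to a probability measure $\Q$. It is invariant under every $\tau_y$ and has the same null sets as $\P_\lambda|_\TT$.
\end{lemma}

\begin{proof}
By~\eqref{eq: Lin} and~\eqref{eq: transfer}, the distance between the measures with indices $r$ and $r'$ is at most $\beta_r+\beta_{r'}$. So they converge by Theorem~\ref{thm: scale}. The limit is absolutely continuous with respect to $\P_\lambda|_\TT$, and it is invariant by~\eqref{eq: g}.

Let $B\in\TT$ be the set where the density of $\Q$ with respect to $(g_1\P_\lambda)|_\TT$ vanishes. Modulo $\P_\lambda$, this is the largest $\Q$-null set. Since $\tau_y$ preserves $\Q$ and $\P_\lambda$, we have $\tau_yB=B$ modulo $\P_\lambda$ for every $y$. By Fubini's theorem, $B=\Omega_0\times\ZZ$ modulo $\P_\lambda$ for some $\Omega_0\in\FF$. Then
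\[
0=\Q(B)=\lim_{r\to\infty}\int_Bg_r\,d\P_\lambda=\P(\Omega_0).\qedhere
\]
\end{proof}

Thus, for any $\Phi\in L^1(\P_\lambda)$ we can define
\[
\Pi\Phi:=\frac{d(\Phi\P_\lambda)|_\TT}{d\Q}\in L^1(\Q).
\]
The next result says that $\Phi_n$ is approximately the normal density times the prefactor $(\Pi\Phi)\circ T^n$. Since $\Pi\Phi$ may be unbounded, we state it for bounded approximations of the prefactor.

\begin{theorem} \label{thm: conditional}
For every $\Phi\in L^1(\P_\lambda)$ and every bounded $\TT$-measurable function $F$,
\[
\lim_{n\to\infty}\|\Phi_n-g_n\cdot F\circ T^n\|_1=\|\Pi\Phi-F\|_{L^1(\Q)}.
\]
In particular, $\|\Phi_n-\gamma_n\int\Phi\,d\P_\lambda\|_1\to0$ for all $\Phi\in L^1(\P_\lambda)$ if and only if $\TT$ is trivial.
\end{theorem}

\begin{proof}
Put $\Psi:=Fg_r$. The function $F\circ T^n$ is $\cA_0$-measurable, so $\Psi_n=(g_r)_n\cdot F\circ T^n$. By~\eqref{eq: transfer},
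\[
\limsup_{n\to\infty}\|\Psi_n-g_n\cdot F\circ T^n\|_1\le\|F\|_\infty\beta_r.
\]
On the other hand, by~\eqref{eq: Lin},
\[
\lim_{n\to\infty}\|\Phi_n-\Psi_n\|_1=\big\|(\Phi\P_\lambda)|_\TT-F\cdot(g_r\P_\lambda)|_\TT\big\|.
\]
As $r\to\infty$, the last expression tends to $\|\Pi\Phi-F\|_{L^1(\Q)}$ by Lemma~\ref{lem: Q}, while $\beta_r\to0$. This proves the first claim.

For the second claim, take the constant $F=\int\Phi\,d\P_\lambda$ and note that $\Pi$ maps $L^1(\P_\lambda)$ onto $L^1(\Q)$.
\end{proof}

\subsection{Necessary and sufficient conditions}
We now state the main result of the paper. For $\ZZ=\Z^d$ and $\phi=\I_{\{0\}}$ it gives~\eqref{eq: main}.

\begin{theorem} \label{thm: LLT}
The following statements are equivalent:
\begin{enumerate}[1)]
\item $\E\chi(S_n)\to0$ for every character $\chi\ne1$ of $\ZZ$;
\item $\|\Law(S_n)*\phi-\gamma_n\|_{L^1(\lambda)}\to0$ for every probability density $\phi$ on $\ZZ$.
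\end{enumerate}
Assume in addition that the expected mass of the $\lambda$-singular part of $\nu_n$ tends to zero. Then these statements are also equivalent to
\begin{enumerate}[1)]
\setcounter{enumi}{2}
\item $\|\Law(S_n)-\gamma_n\lambda\|\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
a) The additional assumption is void for $\ZZ=\Z^d$. It also holds if $X_1$ has a conditional density given $\FF_0$. For independent increments it is Prokhorov's condition that some $S_n$ has an absolutely continuous component.

b) Statement 1 cannot be read off the law of $X_1$. Consider the chain on $\Z$ that jumps to a uniformly chosen neighbour with probability $1/2$ from even sites and $1/4$ from odd sites, and otherwise stays put. Give the parity of its starting point the stationary law $(1/3,2/3)$. Its increments are stationary ergodic martingale differences taking the values $0$ and $\pm1$, but $\E(-1)^{S_n}\to1/9$.
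\end{remark}

We will prove a more general statement about the averages
\[
\bar\Phi_n(x):=\E\,\Phi(\theta^n\omega,x+S_n),\qquad x\in\ZZ.
\]

\begin{proposition} \label{prop: observables}
Let $\Phi\in L^1(\P_\lambda)$ be real-valued, and put $c:=\int\Phi\,d\P_\lambda$. If $\int\chi\bar\Phi_n\,d\lambda\to0$ for every character $\chi\ne1$, then $\|\bar\Phi_n-c\gamma_n\|_{L^1(\lambda)}\to0$.
\end{proposition}

\begin{proof}
All unmarked norms in this proof are those of $L^1(\lambda)$. Fix $\eps\in(0,1)$. We first show that the averaged prefactor is close to a matrix coefficient of a unitary representation, and hence to a trigonometric polynomial. We then use the assumption to show that this polynomial is almost constant.

{\it Step 1.} Choose a bounded real $\TT$-measurable $F$ with $\|\Pi\Phi-F\|_{L^1(\Q)}\le\eps$. Put $v_n:=F\circ T^n$ and $K:=1+\|F\|_\infty$. By Theorem~\ref{thm: conditional}, the function $\bar\Phi_n$ is within distance $\eps+o(1)$ of $x\mapsto g_n(x)\E v_n(\cdot,x)$.

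Translations are continuous in $L^1(\P_\lambda)$. So there is a probability density $\phi$ on $\ZZ$ such that
\[
\int\phi(y)\,\|\Phi\circ\tau_y-\Phi\|_1\,\lambda(dy)\le\eps.
\]
Then $\bar\Phi_n$ is within distance $\eps$ of $\int\phi(y)\bar\Phi_n(\cdot+y)\lambda(dy)$ for all $n$. Since $|v_n|\le K$, relation~\eqref{eq: g} lets us replace $g_n(x+y)$ by $g_n(x)$ at the cost $o(1)$. Thus $\bar\Phi_n$ is within distance $2\eps+o(1)$ of the function
\begin{align*}
x\mapsto g_n(x)\int\phi(y)\,\E v_n(\cdot,x+y)\,\lambda(dy)&=g_n(x)\int(v_n\circ\tau_x)\,\phi\,d\P_\lambda\\
&=g_n(x)\int(v_n\circ\tau_x)\,\Pi\phi\,d\Q.
\end{align*}

Choose a real $H\in L^2(\Q)$ with $\|H-\Pi\phi\|_{L^1(\Q)}\le\eps/K$, and put $U_xv:=v\circ\tau_x$. By Lemma~\ref{lem: Q}, $U$ is a unitary representation of $\ZZ$ on $L^2(\Q)$. It is strongly continuous. Indeed, for bounded $v$ we have $v\circ\tau_x\to v$ as $x\to0$ in measure on sets of finite measure $\P_\lambda$, and $\Q$ has a density with respect to $\P_\lambda$. We have shown that
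\begin{equation} \label{eq: coefficient}
\limsup_{n\to\infty}\int\big|\bar\Phi_n(x)-g_n(x)\langle U_xv_n,H\rangle\big|\,\lambda(dx)\le3\eps.
\end{equation}

{\it Step 2.} By the spectral theorem, $H=H_1+\ldots+H_J+H'+H''$, where $U_xH_j=\chi_j(x)H_j$ for some characters $\chi_j$, $\|H'\|_{L^2(\Q)}\le\eps/K$, and the spectral measure $\varsigma$ of $H''$ has no atoms. We have
\[
\langle U_xv_n,H_j\rangle=\chi_j(x)\langle v_n,H_j\rangle,\qquad|\langle U_xv_n,H'\rangle|\le\eps.
\]
Projecting $v_n$ onto the cyclic subspace of $H''$, we can write
\[
\langle U_xv_n,H''\rangle=\int\chi(x)k_n(\chi)\,\varsigma(d\chi),\qquad\|k_n\|_{L^2(\varsigma)}\le K.
\]
By the Cauchy--Schwarz inequality,
\[
\int g_n(x)\,|\langle U_xv_n,H''\rangle|^2\lambda(dx)\le K^2\Big(\iint|\hat g_n(\chi/\chi')|^2\,\varsigma(d\chi)\varsigma(d\chi')\Big)^{1/2}.
\]
This tends to zero, because $\hat g_n(\chi/\chi')\to0$ off the diagonal and $\varsigma\otimes\varsigma$ does not charge the diagonal.

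Put $t_n:=\operatorname{Re}\sum_{j\le J}\langle v_n,H_j\rangle\chi_j$. Then~\eqref{eq: coefficient} gives
\begin{equation} \label{eq: trig}
\limsup_{n\to\infty}\|\bar\Phi_n-g_nt_n\|\le4\eps.
\end{equation}
The $t_n$ are real linear combinations of the real and imaginary parts of finitely many characters. These characters do not depend on $n$, and the coefficients are bounded in $n$.

{\it Step 3.} Take $L$ such that $|t_n-c|\le L$ for all $n$. By the Weierstrass theorem, there is a real polynomial $p$ with $|p(s)|\le1$ and $sp(s)\ge|s|-\eps$ on $[-L,L]$. The functions $s_n:=p(t_n-c)$ satisfy $|s_n|\le1$. They are again combinations of a fixed finite set of characters, with bounded coefficients.

Every Fourier coefficient of $\bar\Phi_n-cg_n$ tends to zero. For $\chi\ne1$ this follows from the assumption, and for $\chi=1$ the coefficient equals zero. Hence $\int s_n(\bar\Phi_n-cg_n)\,d\lambda\to0$. Using~\eqref{eq: trig}, we get
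\[
\|g_n(t_n-c)\|\le\eps+\int s_n(g_nt_n-cg_n)\,d\lambda\le5\eps+o(1).
\]
Therefore $\limsup_n\|\bar\Phi_n-cg_n\|\le9\eps$. Since $\eps$ is arbitrary, the claim follows from~\eqref{eq: g}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: LLT}}]
Take $\Phi(\omega,x)=\phi(-x)$. Then $\bar\Phi_n(x)=(\Law(S_n)*\phi)(-x)$ and
\[
\int\chi\bar\Phi_n\,d\lambda=\E\overline{\chi(S_n)}\int\overline\chi\,\phi\,d\lambda.
\]
So 1 implies 2 by Proposition~\ref{prop: observables}. Conversely, given $\chi\ne1$, choose $\phi$ such that the last integral is non-zero. Since $\hat g_n(\chi)\to0$, Statement 2 implies 1. In the same way, 3 implies 1.

It remains to deduce 3 from 2. For $n\ge k$, Lemma~\ref{lem: monotone} gives
\[
\|\Law(S_n)-\Law(S_n)*\phi\|\le\Delta_n(\delta_0-\phi\lambda)\le\E\|\nu_k-\nu_k*\phi\|.
\]
Let $\phi$ run through an approximate identity. The upper limit of the right-hand side is then at most twice the expected mass of the singular part of $\nu_k$. This is arbitrarily small for large $k$.
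\end{proof}

We say that $S$ is {\it aperiodic} if
\begin{equation} \label{eq: aperiodic}
\lim_{n\to\infty}\E[\chi(S_n)\cdot h\circ\theta^n]=0\qquad\text{for all }\chi\ne1\text{ and }h\in L^1(\P).
\end{equation}
Then Statement 1 of Theorem~\ref{thm: LLT} holds. Moreover, Proposition~\ref{prop: observables} applies to {\it every} real $\Phi\in L^1(\P_\lambda)$, as we see by taking $h=\int\chi(x)\Phi(\cdot,x)\lambda(dx)$ and the character $\overline\chi$. The classical cohomological condition, used e.g.\ in~\cite{GH, AD}, is sufficient for~\eqref{eq: aperiodic}.

\begin{proposition} \label{prop: aperiodic}
Assume that $\bigcap_n\FF_{-n}$ is trivial. Assume also that there are no character $\chi\ne1$, constant $\alpha$ and $\FF_0$-measurable function $h$ with $|h|=1$ such that $\chi(X_1)\,h\circ\theta=\alpha h$ a.s. Then $S$ is aperiodic.
\end{proposition}

\begin{proof}
Fix $\chi\ne1$, and consider the unitary operator $Wh:=\chi(X_1)\,h\circ\theta$ on $L^2(\P)$. The closed subspaces
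\[
\mathcal H_n:=W^{-n}L^2(\FF_0)=\overline{\chi(X_{-n+1}+\ldots+X_0)}\;L^2(\FF_{-n})
\]
decrease in $n$, and their intersection $\mathcal H$ is invariant under $W$. For $h,h'\in\mathcal H$, the product $\overline hh'$ is $\FF_{-n}$-measurable for every $n$, and so it is constant. If $\mathcal H$ contained a non-zero $h$, then $|h|$ and $\overline h\,Wh$ would be constant, contrary to the assumption. Thus $\mathcal H=\{0\}$.

For $h\in L^2(\P)$, the expectation in~\eqref{eq: aperiodic} equals $\langle h,W^{-n}1\rangle$. Its modulus is at most the norm of the projection of $h$ onto $\mathcal H_n$, which tends to zero. The case $h\in L^1(\P)$ follows by approximation.
\end{proof}

\begin{remark} \label{rem: maps}
Let $R$ be an exact measure preserving map of a standard probability space, with transfer operator $\mathcal L$. Let $f$ be a centred square integrable $\ZZ$-valued function with $\sum_n\|\mathcal L^nf\|_2<\infty$ and invertible limit covariance. Assume that $\chi(f)=\alpha\,h\circ R/h$ has no measurable unimodular solution for $\chi\ne1$. Then Statement 2 of Theorem~\ref{thm: LLT} holds for the Birkhoff sums of $f$, and so does Statement 3 if $\ZZ=\Z^d$.

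To see this, take for $\theta$ the inverse of the natural extension of $R$, for $\FF_0$ the $\sigma$-algebra of the original space, and put $X_0=f$. Then $\E[X_n|\FF_0]=\mathcal L^nf$, and $S_n$ has the law of the $n$-th Birkhoff sum. No Markov structure or regularity of $f$ is needed.
\end{remark}

\section{Applications to entrances and level-crossings} \label{sec: crossings}

\subsection{Entrances at a fixed time}
Recall the measure $\lambda_A^{entr}$ from~\eqref{eq: entr}.

\begin{cor} \label{cor: entrance}
Let $S$ be aperiodic, and let $B\subset A\subset\ZZ$ be Borel sets with $\lambda_A^{entr}(B)<\infty$. Then
\[
\lim_{n\to\infty}\int_\ZZ\Big|\P\big(x+S_n\in A^c,\ x+S_{n+1}\in B\big)-\lambda_A^{entr}(B)\,\gamma_n(x)\Big|\,\lambda(dx)=0.
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop: observables} to $\Phi(\omega,x)=\I(x\in A^c,\,x+X_1\in B)$. By the translation invariance of $\lambda$, its integral is $\lambda_A^{entr}(B)$.
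\end{proof}

For example, let $S$ be a one-dimensional aperiodic martingale and $A=\ZZ\cap[0,\infty)$. Then $\lambda_A^{entr}(dy)=\P(X_1>y)\lambda(dy)$, and the total mass is $\E|X_1|/2$. So for most levels $a$ of order $\sqrt n$, the probability of an up-crossing of $a$ at time $n$ is close to $\gamma_n(a)\E|X_1|/2$. Given such a crossing, the overshoot has approximately the stationary distribution found in~\cite{MV} for random walks. Without aperiodicity, Theorem~\ref{thm: conditional} gives the corresponding conditional statement with a prefactor.

\subsection{The limit theorem for the number of level-crossings}
In this subsection $d=1$, $\xi=0$ and $\sigma^2:=\E X_1^2$. The result below complements Corollary~\ref{cor: entrance} and does not rely on the local limit theorems.

Put $\sgn x:=1$ for $x\ge0$ and $\sgn x:=-1$ for $x<0$, and define
\[
I(\omega,x):=\I\big(\sgn(x+X_1)\ne\sgn x\big),\qquad \Lambda(\omega,x):=2|x+X_1|\,I(\omega,x).
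\]
Then $L_n:=\sum_{k<n}I\circ T^k$ is the number of zero-level crossings of $x+S$ by time $n$. Integrating over $x$ and using $\E X_1=0$, we find
\[
\int I\,d\P_\lambda=\E|X_1|,\qquad\int\Lambda\,d\P_\lambda=\sigma^2,
\]
both for $\ZZ=\R$ and for $\ZZ=\Z$. Let $\mathcal I$ be the $\sigma$-algebra of $T$-invariant sets.

\begin{theorem} \label{thm: crossings}
The transformation $T$ is conservative. For every $f\in L^1(\P_\lambda)$ and $\lambda$-a.e.\ $x$, under $\P$,
\[
\frac1{\sqrt n}\sum_{k=0}^{n-1}f(\theta^k\omega,x+S_k)\todistr\frac{\kappa_f(\cdot,x)}{\sigma}\,|Z|,\qquad \kappa_f:=\sigma^2\,\frac{d(f\P_\lambda)|_{\mathcal I}}{d(\Lambda\P_\lambda)|_{\mathcal I}},
\]
where $Z$ is standard normal and independent of $\FF$. If $T$ is ergodic, then $\kappa_f=\int f\,d\P_\lambda$, and in particular
\begin{equation} \label{eq: Ln}
\frac{L_n}{\sqrt n}\todistr\frac{\E|X_1|}{\sigma}\,|Z|.
\end{equation}
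\end{theorem}

For independent increments and the minimal group $\ZZ$, ergodicity of $T$ is~\cite[Lemma~4.1]{MV}. In this case~\eqref{eq: Ln} corresponds to~\cite[Theorem~5.1]{MV}, which covers every starting point. The constant stated there is twice ours. Ours can be checked on the simple random walk, for which $L_n$ counts the traversals of one edge and is asymptotically equivalent to the number of visits to zero.

\begin{proof}
Fix $x$. Put $V_n:=\sum_{k<n}\Lambda\circ T^k$ and $N_n:=\sum_{k<n}\sgn(x+S_k)X_{k+1}$. We have the discrete Tanaka formula
\[
|x+S_n|=|x|+N_n+V_n.
\]
The sequence $V$ is non-decreasing, and it can increase at a time $k$ only if $|x+S_k|\le|X_k|$. Considering the last such time, as in Skorokhod's reflection lemma, we obtain
\[
0\le V_n-\max_{k\le n}(-|x|-N_k)^+\le\max_{k\le n}|X_k|.
\]

The increments of the martingale $N$ are $\pm X_k$. Further, $n^{-1}\sum_{k\le nt}X_k^2\to\sigma^2t$ a.s., and $n^{-1/2}\max_{k\le n}|X_k|\to0$ in $L^2$. By the martingale invariance principle (see~\cite[Chapter~4]{HH}), the process $N_{\lfloor nt\rfloor}/\sqrt n$ converges weakly to $\sigma$ times a standard Brownian motion.

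The same argument applies under $\P(\cdot|B)$ for any $j$ and any $B\in\FF_j$ of positive probability, after discarding the first $j$ increments. So the convergence holds jointly with any fixed random variable, and the limit is independent of that variable. Hence $V_n/\sqrt n$ converges to $\sigma|Z|$ in the same sense.

In particular, $V_n\to\infty$ $\P_\lambda$-a.e. On the other hand, the integral of $\lim_nV_n$ over a wandering set is at most $\|\Lambda\|_1<\infty$. So $T$ is conservative. By Hopf's ratio ergodic theorem with the identification of the limit (see~\cite[Chapter~3]{Krengel}),
\[
\lim_{n\to\infty}\frac1{V_n}\sum_{k<n}f\circ T^k=\frac{\kappa_f}{\sigma^2}\qquad\P_\lambda\text{-a.e.}
\]
It remains to multiply this by $V_n/\sqrt n$.
\end{proof}

\appendix
\section{A weak type inequality for the discrete heat equation}

The following statement is a discrete-time version of the classical estimate for parabolic singular integrals; cf.\ Jones~\cite{Jones}. We include its proof, which is the standard Calder\'on--Zygmund argument. Here $\Sigma$ is the identity, and $\Z\times\R^d$ carries the product $|\cdot|$ of the counting and Lebesgue measures.

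\begin{lemma} \label{lem: CZ}
Fix $a,b\in\{1,\ldots,d\}$. Put $K(k,\cdot):=\partial_a\partial_b\gamma_{k+1/2}$ for $k\ge0$ and $K(k,\cdot):=0$ for $k<0$. Then for every $F\in L^1(\Z\times\R^d)$ and $\alpha>0$,
\[
|\{|K*F|>\alpha\}|\le C\|F\|_1/\alpha.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $K$ in the space variable satisfies
\[
\sum_{k\ge0}|\hat K(k,t)|\le|t|^2\sum_{k\ge0}e^{-(k+1/2)|t|^2/2}=\frac{|t|^2}{2\sinh(|t|^2/4)}\le2.
\]
By Plancherel's theorem in space and Young's inequality in time, convolution with $K$ has norm at most $2$ on $L^2$. By scaling, for $k\ge0$ we also have
\begin{gather}
\|\nabla_xK(k,\cdot)\|_1\le\frac{C}{(k+1)^{3/2}},\qquad\|K(k+1,\cdot)-K(k,\cdot)\|_1\le\frac{C}{(k+1)^2}, \label{eq: K1}\\
\int|x|^2|K(k,x)|\,dx\le C. \label{eq: K2}
\end{gather}

A {\it cell of level} $l\in\Z$ is the product of a time interval and a dyadic cube of side $2^l$. The interval is of the form $\{4^li,\ldots,4^l(i+1)-1\}$ if $l\ge0$, and it is a single point if $l<0$. The cells form nested partitions, and the parent of a cell $Q$ has measure at most $2^{d+2}|Q|$.

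Select the maximal cells on which the average of $|F|$ exceeds $\alpha$. This gives a decomposition $F=G+\sum_QB_Q$, where $B_Q$ is supported on $Q$ and has zero integral, and
\[
|G|\le2^{d+2}\alpha\ \text{ a.e.},\quad\|G\|_1\le\|F\|_1,\quad\sum_Q|Q|\le\frac{\|F\|_1}{\alpha},\quad\sum_Q\|B_Q\|_1\le2\|F\|_1.
\]
The $L^2$-bound yields $|\{|K*G|>\alpha/2\}|\le C\|F\|_1/\alpha$. By Markov's inequality, it now suffices to find sets $Q^*$ with $|Q^*|\le C|Q|$ such that
\begin{equation} \label{eq: bad}
\int_{(Q^*)^c}|K*B_Q|\le C\|B_Q\|_1.
\end{equation}

If $Q$ has level $l\le0$, then $B_Q$ is supported at a single time and has zero integral. So~\eqref{eq: bad} holds with $Q^*=\varnothing$ by the first bound in~\eqref{eq: K1}, which is summable in $k$.

If $l\ge1$, let $(j_0,y_0)$ be the lowest corner of $Q$, and put
\[
Q^*:=\{j_0,\ldots,j_0+2\cdot4^l\}\times\big\{x:|x-y_0|\le(1+\sqrt d)2^l\big\}.
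\]
The function $K*B_Q$ vanishes before time $j_0$. By~\eqref{eq: K2}, each of the next $2\cdot4^l+1$ times contributes at most $C4^{-l}\|B_Q\|_1$ to~\eqref{eq: bad}. At a time $j_0+k$ with $k>2\cdot4^l$, subtract $K(k,x-y_0)$ from the kernel, using that $B_Q$ has zero integral. By~\eqref{eq: K1}, this time contributes at most $C(2^lk^{-3/2}+4^lk^{-2})\|B_Q\|_1$. Summing over all times gives~\eqref{eq: bad}.
\end{proof}

\end{document}
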